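\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QH}{\mathbb{H}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\MUR}{MU_{\R}}
\newcommand{\BPR}{BP_{\R}}
\newcommand{\MUG}[1]{MU^{(\!(#1)\!)}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ul}{\underline}
\newcommand{\smsh}{\wedge}
\newcommand{\iso}{\cong}
\newcommand{\rtarr}{\longrightarrow}
\newcommand{\res}{\downarrow}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
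\makeatother
\numberwithin{equation}{section}

\title{The odd slices of quaternionic Real bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the norm of Real bordism to a finite $2$-group is even only when the group is cyclic. For generalized quaternion groups, the Gap Theorem of Hill, Hopkins, and Ravenel fails, and for $Q_8$ there are infinitely many nontrivial odd slices. The first of these is detected by the octonionic Hopf map.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a finite $2$-group with a chosen subgroup $C_2$ of order two, and let
\[
\MUG{G}=N_{C_2}^G\MUR
\]
be the norm of the Real bordism spectrum. For cyclic $G$, Hill, Hopkins, and Ravenel determined the slices of $\MUG{G}$ as part of their solution of the Kervaire invariant problem \cite{HHR}. Their Slice Theorem says in particular that the odd slices are contractible. It also implies their Gap Theorem, according to which
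\begin{equation}\label{gap}
\pi^G_{k\rho_G-i}\,\MUG{G}=0 \qquad\text{for all } k\in\Z \text{ and } 0<i<4.
\end{equation}
Here $\rho_G$ is the real regular representation. The case $i=1$ of \eqref{gap}, for $G$ and its subgroups, is the equivariant counterpart of the vanishing of the odd homotopy groups of $MU$. A $G$-spectrum with this property is called \emph{even} (Definition~\ref{defn:even}).

Cyclic groups are not the only groups of interest here. At heights congruent to $2$ modulo $4$, the $2$-primary Morava stabilizer group contains the quaternion group $Q_8$. Hahn and Shi \cite{HS} showed that the corresponding Lubin--Tate theory receives an equivariant map from $\MUG{Q_8}$. In the cyclic case, such maps bring the slice spectral sequence to bear on Lubin--Tate theory \cite{BHSZ}. For $Q_8$, Duan, Kong, Li, Lu, and Wang \cite{DKLLW} point to the lack of slice information as the reason that no such computations exist. The zero slice of $\MUG{Q_8}$ has since been studied by Guillou, Keyes, and Mehrle \cite{GKM}. To our knowledge, it was not known whether the odd slices of $\MUG{Q_8}$ vanish, or whether \eqref{gap} holds for $Q_8$. There is no obstruction to evenness on proper subgroups, which are cyclic. Nor is one visible at height two, where $\pi_{-1}E_2^{hQ_8}=0$ \cite{Bauer,DKLLW}.

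\medskip

We answer both questions in the negative. In fact, evenness characterizes the cyclic groups.

\begin{thm}\label{IntroEven}
Let $G$ be a finite $2$-group, and let $C_2\leq G$ be any subgroup of order two. Then $\MUG{G}$ is even if and only if $G$ is cyclic.
\end{thm}

If $G$ has more than one involution, evenness fails for an elementary reason. The substance of the theorem lies in the generalized quaternion groups, where the obstruction comes from the sphere spectrum. The group $Q_8$ acts on the octonions by algebra automorphisms, in such a way that the underlying representation is the regular representation $\rho$. The octonionic Hopf map therefore gives a class
\[
\sigma\in\pi^{Q_8}_{\rho-1}S^0.
\]

\begin{thm}\label{IntroHopf}
The image of $\sigma$ in $\pi^{Q_8}_{\rho-1}\MUG{Q_8}$ has order two. It remains nonzero in the Borel completion of $\MUG{Q_8}$, and also after taking geometric fixed points with respect to the center of $Q_8$.
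\end{thm}

This one class produces many others. Let
\[
d(n)=\dim_{\F}\pi_nMO,
\]
the number of partitions of $n$ into parts not of the form $2^r-1$. For $n\geq0$ this is positive unless $n=1$ or $n=3$, and it grows faster than any polynomial in $n$. Write $\ul g$ for the Mackey functor with value $\F$ at $Q_8/Q_8$ and value zero at the other orbits.

\begin{thm}\label{IntroSlices}
For $n$ odd, the $n$-slice of $\MUG{Q_8}$ is contractible unless $n=8k-1$ with $k\geq1$. In that case
\[
P^{8k-1}_{8k-1}\MUG{Q_8}\simeq\Sigma^{k-1}H\ul g^{\,r_k},
\qquad\text{where}\quad d(k-1)\leq r_k<\infty .
\]
In particular, the first nontrivial odd slice is the $7$-slice, and the $(8k-1)$-slice is nontrivial for every $k\geq1$, except possibly $k=2$ and $k=4$.
\end{thm}

For the larger quaternion groups, the gap closes for the whole group, and not only on a subgroup.

\begin{thm}\label{IntroGap}
Let $G$ be a generalized quaternion group of order $8m$, and let $k\geq1$. Then each of the groups
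\[
\pi^G_{k\rho_G-1}\MUG{G}
\qquad\text{and}\qquad
\pi^G_{k\rho_G-1}F\bigl(EG_+,\MUG{G}\bigr)
\]
contains a direct sum of $d(km-1)$ nonzero groups. Thus \eqref{gap} fails for $i=1$ whenever $km\neq2,4$.
\end{thm}

Our results concern the case $i=1$ of \eqref{gap}. We do not decide the cases $i=2$ and $i=3$, and we do not determine the exact values of the $r_k$. We also make no claim about periodic localizations of $\MUG{Q_8}$, or about Lubin--Tate theories of height greater than two.

The proofs pass from $Q_8$ to its quotient by the center, the Klein four group $K_4$. This reduction is also used by Guillou and Slone \cite{GS} to compute slices of Eilenberg--Mac~Lane spectra. In our setting, it leaves a single identity among Steenrod operations in the $K_4$-coinvariants of a fourfold tensor power (Proposition~\ref{SteenrodIdentity}). The construction of Hopf maps with extra structure from Cayley--Dickson algebras is well known; see \cite{DI} for the motivic case. The detection of the classical Hopf maps by the fixed points of Real bordism is studied in \cite{HK} and \cite{LSWX}. The use of central geometric fixed points to relate norms of $\MUR$ to norms of $H\F$ is due to Meier, Shi, and Zeng \cite{MSZ}.

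\subsection{Notation}

All spectra are localized at $2$, and the norm is always followed by $2$-localization. The nonvanishing statements above imply the corresponding integral ones. Cohomology has coefficients in $\F$, and the cohomology of an equivariant spectrum means that of its underlying spectrum. The Steenrod algebra is denoted $\cA$.

We abbreviate $Q_8=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$ to $Q$. Its center is $Z=\{\pm1\}$, and we put $K=Q/Z$. We list the elements of $K$ in the order $1,\qi,\qj,\qk$. Restriction from $G$ to $H$ is written $\res^G_H$.

Slices are taken in the original filtration of \cite{HHR}, whose cells are $G_+\smsh_HS^{k\rho_H}$ and $G_+\smsh_HS^{k\rho_H-1}$. This matters only for Theorem~\ref{IntroSlices}. The other three theorems are statements about homotopy groups, and so apply equally to the regular filtration of \cite{Ullman}.

\subsection{Organization}

Section~\ref{sec:background} collects the facts about norms and slices that we use. In Section~\ref{sec:Hopf} we construct the equivariant Hopf maps. Section~\ref{sec:detection} contains the calculation with Steenrod operations and the resulting detection statements. We deduce Theorems~\ref{IntroEven} and~\ref{IntroGap} in Section~\ref{sec:gap}, and Theorems~\ref{IntroHopf} and~\ref{IntroSlices} in Section~\ref{sec:slices}.

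\section{Background}\label{sec:background}

\subsection{Background on norms}

Suppose that $C_2$ is central in $G$, and let $R$ be a $C_2$-spectrum. For $C_2\leq H\leq G$, the double coset formula gives
\begin{equation}\label{doublecoset}
\res^G_HN_{C_2}^GR\simeq N_{C_2}^H\bigl(R^{\smsh[G:H]}\bigr).
\end{equation}
There is a natural equivalence of $G/C_2$-spectra \cite[Section~2]{MSZ}
\begin{equation}\label{diagonal}
\Phi^{C_2}N_{C_2}^GR\simeq N_e^{G/C_2}\Phi^{C_2}R.
\end{equation}
Also, $\Phi^GN_H^GY\simeq\Phi^HY$ for any $H$-spectrum $Y$, and $\Phi^{C_2}\MUR\simeq MO$ \cite{HHR}. Since equivalences are detected by geometric fixed points, it follows that the norm preserves $2$-local equivalences.

Let $\mathcal M$ be the set of monomials in variables $x_n$ of weight $n$, one for each $n\geq1$ not of the form $2^r-1$. There are $d(n)$ monomials of weight $n$. The Real version of Quillen's splitting \cite{HK} is an equivalence
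\begin{equation}\label{Quillen}
\MUR\simeq\BPR\smsh W,\qquad W=\bigvee_{\mu\in\mathcal M}S^{|\mu|\rho_{C_2}}.
\end{equation}
The norm of $W$ is given by the distributive law \cite[Section~2.4]{HHR}. For a function $f\colon G/C_2\to\mathcal M$, let $H_f\leq G$ be its stabilizer and let $|f|$ be the sum of the weights of its values. Then
\begin{equation}\label{distributive}
N_{C_2}^GW\simeq\bigvee_{[f]}G_+\smsh_{H_f}S^{(2|f|/|H_f|)\rho_{H_f}},
\end{equation}
where the wedge is indexed by the $G$-orbits of such functions.

\subsection{Background on slices}

The following notion was introduced for $C_2$ by Hill and Meier \cite{HM}.

\begin{defn}\label{defn:even}
A $G$-spectrum $X$ is \textbf{even} if $\pi^H_{k\rho_H-1}X=0$ for all subgroups $H\leq G$ and all integers $k$ such that $k|H|$ is even.
\end{defn}

We recall from \cite[Section~4]{HHR} that the slice tower commutes with restriction to subgroups. We also recall that the $(-1)$-slice of $X$ is $\Sigma^{-1}H\ul\pi_{-1}X$, and that smashing with $S^{\rho_G}$ shifts the slice tower by $|G|$. Therefore
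\begin{equation}\label{oddslice}
P^{k|G|-1}_{k|G|-1}X\simeq\Sigma^{k\rho_G-1}H\ul\pi_{k\rho_G-1}X.
\end{equation}

\begin{thm}[Slice and Gap Theorems \cite{HHR}]\label{HHRthm}
Let $G$ be a nontrivial cyclic $2$-group. Then the odd slices of $\MUG{G}$ are contractible. For every nontrivial subgroup $H\leq G$, every $k\in\Z$, and $0<i<4$, we have $\pi^H_{k\rho_H-i}\MUG{G}=0$.
\end{thm}

The underlying spectrum of $\MUG{G}$ is a smash power of $MU$, which has no odd homotopy. So Theorem~\ref{HHRthm} implies that $\MUG{G}$ is even for cyclic $G$.

\section{Equivariant Hopf maps}\label{sec:Hopf}

\subsection{Hopf maps of division algebras}

Let $\mathbb A$ be one of the normed division algebras $\R$, $\C$, $\QH$, and $\Oc$. Its Hopf map is
\[
h_{\mathbb A}\colon S(\mathbb A\oplus\mathbb A)\rtarr S(\R\oplus\mathbb A),
\qquad
h_{\mathbb A}(x,y)=\bigl(|x|^2-|y|^2,\;2x\bar y\bigr).
\]
Suppose that a finite group $G$ acts on $\mathbb A$ by algebra automorphisms. These preserve the norm and the conjugation, so $h_{\mathbb A}$ is equivariant. We base the source and the target at the fixed points $(1,0)$. They are then the representation spheres $S^{2\mathbb A-1}$ and $S^{\mathbb A}$, and we obtain a stable class
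\[
h_{\mathbb A}\in\pi^G_{\mathbb A-1}S^0.
\]

\begin{prop}\label{HopfFixed}
For a normal subgroup $N\unlhd G$, we have $\Phi^Nh_{\mathbb A}=h_{\mathbb A^N}$ in $\pi^{G/N}_{\mathbb A^N-1}S^0$.
\end{prop}

\begin{proof}
The fixed points $\mathbb A^N$ form a normed division subalgebra. The restriction of $h_{\mathbb A}$ to the $N$-fixed spheres is given by the formula that defines $h_{\mathbb A^N}$.
\end{proof}

The map $h_\R$ has degree $\pm2$. For $\mathbb A=\QH$ or $\Oc$, the underlying map of $h_{\mathbb A}$ has Hopf invariant one. The cohomology of its stable cofiber is thus $\F$ in degrees $0$ and $\dim\mathbb A$, and the two classes are joined by $\Sq^{\dim\mathbb A}$.

\subsection{The octonions as a regular representation}

Write $\Oc=\QH\oplus\QH\ell$, with the Cayley--Dickson product
\[
(a+b\ell)(c+e\ell)=(ac-\bar eb)+(ea+b\bar c)\ell.
\]
The action in the next statement is the restriction of the standard action of $SO(4)\subset G_2$.

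\begin{prop}\label{RegularOctonions}
The formula
\[
q\cdot(a+b\ell)=qa\bar q+(b\bar q)\ell
\]
defines an action of $Q$ on $\Oc$ by algebra automorphisms. We have $\Oc\iso\rho_Q$ as a representation of $Q$, and $\Oc^Z=\QH\iso\rho_K$ as a representation of $K$.
\end{prop}

\begin{proof}
The two components of the product of $q\cdot(a+b\ell)$ and $q\cdot(c+e\ell)$ are
\[
(qa\bar q)(qc\bar q)-(q\bar e)(b\bar q)=q(ac-\bar eb)\bar q
\]
and
\[
(e\bar q)(qa\bar q)+(b\bar q)(q\bar c\bar q)=(ea+b\bar c)\bar q.
\]
So $q$ acts by an automorphism. On the summand $\QH$ the action is by conjugation. It factors through $K$, and the lines spanned by $1,\qi,\qj,\qk$ carry the four distinct characters of $K$. The summand $\QH\ell$ is the irreducible four-dimensional real representation of $Q$, on which $Z$ acts by sign. The regular representation of $Q$ is the sum of these five representations.
\end{proof}

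\begin{defn}
We write
\[
\sigma=h_\Oc\in\pi^Q_{\rho_Q-1}S^0,\qquad
\nu=h_\QH\in\pi^K_{\rho_K-1}S^0,\qquad
\eta=h_\C\in\pi^{C_2}_{\rho_{C_2}-1}S^0,
\]
where $C_2$ acts on $\C$ by conjugation.
\end{defn}

By Proposition~\ref{HopfFixed}, we have
\begin{equation}\label{fixedHopf}
\Phi^Z\sigma=\nu\qquad\text{and}\qquad\Phi^{C_2}\eta=\pm2.
\end{equation}

\section{Detection}\label{sec:detection}

\subsection{An identity in coinvariants}

For an $\cA$-module $M$, let $M^{\otimes K}$ be the tensor product of four copies of $M$ indexed by $K$. The Steenrod algebra acts by the Cartan formula, and $K$ acts by translating the indices. These actions commute, so the coinvariants $(M^{\otimes K})_K$ form an $\cA$-module.

\begin{prop}\label{SteenrodIdentity}
Let $t\in\{1,2\}$ and let $M$ be an $\cA$-module. If $t=2$, assume that $M$ is concentrated in even degrees. For $u\in M$, put
\[
w=\Sq^tu\otimes\Sq^tu\otimes u\otimes u.
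\]
Then in $(M^{\otimes K})_K$ we have
\begin{equation}\label{identity}
\Sq^{4t}(u\otimes u\otimes u\otimes u)=\Sq^{2t}w.
\end{equation}
\end{prop}

\begin{proof}
Put $v=\Sq^tu$. The operation $\Sq^n$ vanishes on $M$ unless $t$ divides $n$. Moreover $\Sq^tv=0$, by the Adem relations $\Sq^1\Sq^1=0$ and $\Sq^2\Sq^2=\Sq^3\Sq^1$. We show that both sides of \eqref{identity} are equal to $v\otimes v\otimes v\otimes v$.

The left side is the sum of the terms
\[
\Sq^{tn_1}u\otimes\Sq^{tn_2}u\otimes\Sq^{tn_3}u\otimes\Sq^{tn_4}u,
\qquad n_1+n_2+n_3+n_4=4.
\]
The group $K$ permutes the indexing tuples, and terms in the same orbit become equal in the coinvariants. Every orbit with more than one element has even size, and so contributes zero. The only fixed tuple is $(1,1,1,1)$, which contributes $v\otimes v\otimes v\otimes v$.

The right side is the sum of the terms
\[
\Sq^{tn_1}v\otimes\Sq^{tn_2}v\otimes\Sq^{tn_3}u\otimes\Sq^{tn_4}u,
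\qquad n_1+n_2+n_3+n_4=2.
\]
Translation by $\qi\in K$ exchanges the first two factors and also the last two. It therefore permutes these terms, and those whose tuples are not fixed cancel in pairs. The fixed tuples are $(1,1,0,0)$ and $(0,0,1,1)$. The first contributes zero because $\Sq^tv=0$. The second contributes $v\otimes v\otimes v\otimes v$.
\end{proof}

We apply this twice: with $t=2$ to underlying spectra, and with $t=1$ to geometric fixed points.

\subsection{Underlying spectra}

\begin{prop}\label{DetectUnderlying}
Let $R$ be a smash power of $\MUR$ or of $\BPR$. Let
\[
f\colon N_Z^QR\rtarr E
\]
be a map of $Q$-spectra that induces an isomorphism on cohomology in degrees at most $8$. Then the composite
\[
S^{\rho_Q-1}\xrightarrow{\ \sigma\ }S^0\rtarr N_Z^QR\xrightarrow{\ f\ }E,
\]
in which the middle map is the unit, is essential.
\end{prop}

\begin{proof}
Let $M=H^*R$. This is of finite type and concentrated in even degrees. Complex conjugation acts on $H^{2n}(MU;\Z)$ by $(-1)^n$, so $Z$ acts trivially on $M$. An element of $Q$ acts on the underlying spectrum of $N_Z^QR$ by translating the four smash factors and applying conjugation to some of them. The K\"unneth theorem thus gives
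\[
H^*(N_Z^QR)\iso M^{\otimes K},
\]
with $Q$ acting through the translation action of $K$. Let $u\in M^0$ be the generator.

Suppose that the composite is null. Then the map $S^0\to E$ extends to a $Q$-map $g\colon C\sigma\to E$ on the cofiber of $\sigma$. In degrees at most $8$, we may form
\[
\varphi=g^*\circ(f^*)^{-1}\colon M^{\otimes K}\rtarr H^*C\sigma.
\]
Within this range, $\varphi$ commutes with the Steenrod operations and with the action of $Q$. The target has dimension at most one over $\F$ in each degree, so $Q$ acts trivially on it. Hence $\varphi$ factors through the coinvariants.

Since $g$ extends the unit, $\varphi(u^{\otimes4})$ is the generator $\iota$ of $H^0C\sigma$. The element $w$ of Proposition~\ref{SteenrodIdentity}, for $t=2$, has degree $4$. As $H^4C\sigma=0$, we get
\[
\Sq^8\iota=\varphi\bigl(\Sq^8(u^{\otimes4})\bigr)=\varphi(\Sq^4w)=\Sq^4\varphi(w)=0.
\]
This contradicts the fact that $\sigma$ has Hopf invariant one.
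\end{proof}

The proposition applies when $f$ is the identity, and when $f$ is the map to the Borel completion $F(EQ_+,N_Z^QR)$. It also shows that evenness cannot be restored by altering $\MUG{Q}$ in high dimensions.

\begin{cor}
If a map $\MUG{Q}\to E$ of $Q$-spectra induces an isomorphism on cohomology in degrees at most $8$, then $E$ is not even.
\end{cor}

\subsection{Geometric fixed points}

\begin{prop}\label{DetectKlein}
The image of $\nu$ in $\pi^K_{\rho_K-1}N_e^KH\F$ is nonzero.
\end{prop}

\begin{proof}
Otherwise the unit extends to a $K$-map $C\nu\to N_e^KH\F$. On cohomology this gives a $K$-equivariant map of $\cA$-modules
\[
\varphi\colon\cA^{\otimes K}\rtarr H^*C\nu
\]
that takes $1^{\otimes4}$ to the generator $\iota$ of $H^0C\nu$. As before, $\varphi$ factors through the coinvariants. Apply Proposition~\ref{SteenrodIdentity} with $t=1$, $M=\cA$, and $u=1$. Now $w$ has degree $2$, and $H^2C\nu=0$. So $\Sq^4\iota=\Sq^2\varphi(w)=0$, which contradicts the fact that $\nu$ has Hopf invariant one.
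\end{proof}

\begin{prop}\label{DetectGeometric}
Let $R$ be a $Z$-spectrum, with a map $e\colon S^0\to R$ such that $\Phi^Ze$ is nonzero in mod $2$ homology. Then the class
\[
N_Z^Q(e)\circ\sigma\in\pi^Q_{\rho_Q-1}N_Z^QR
\]
is nonzero, and remains so after applying $\Phi^Z$.
\end{prop}

\begin{proof}
By hypothesis, there is a map $\epsilon\colon\Phi^ZR\to H\F$ whose composite with $\Phi^Ze$ is the unit. Apply $\Phi^Z$ to the given class, use \eqref{diagonal}, and compose with $N_e^K(\epsilon)$. By \eqref{fixedHopf}, the result is the image of $\nu$ in $\pi^K_{\rho_K-1}N_e^KH\F$. This is nonzero by Proposition~\ref{DetectKlein}.
\end{proof}

The hypothesis holds for $\MUR$, whose geometric fixed points are $MO$. It also holds for $H\ul\Z$. Consequently, no even $Q$-spectrum factors the unit map $S^0\to N_Z^QH\ul\Z$.

\begin{rmk}
Proposition~\ref{SteenrodIdentity} has an analogue, with the same proof, for the cyclic group of order four in place of $K$. There is no conflict with Theorem~\ref{HHRthm} for $C_8$, because there is no $C_8$-equivariant Hopf class in degree $\rho_{C_8}-1$. Indeed, a generator of $C_8$ reverses the orientation of $\rho_{C_8}$. Any class in $\pi^{C_8}_{\rho_{C_8}-1}S^0$ therefore restricts to an element of order at most two in the $7$-stem.
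\end{rmk}

\section{Evenness and the gap}\label{sec:gap}

\subsection{Evenness}

We first dispose of the groups with more than one involution.

\begin{prop}\label{ManyInvolutions}
Let $G$ be a finite $2$-group with more than one subgroup of order two. Then $\MUG{G}$ is not even, for any choice of $C_2\leq G$.
\end{prop}

\begin{proof}
There is a subgroup $C'$ of order two that is not conjugate to $C_2$. If $C_2$ is central, take any other subgroup of order two, and if not, take a central one. Then $C'$ acts freely on $G/C_2$, so the double coset formula gives
\[
\res^G_{C'}\MUG{G}\simeq N_e^{C'}\bigl(MU^{\smsh|G|/4}\bigr).
\]
The $C'$-geometric fixed points of this spectrum are $MU^{\smsh|G|/4}$. By \eqref{fixedHopf}, the image of $\eta$ in $\pi^{C'}_{\rho_{C'}-1}\MUG{G}$ has geometric fixed points $\pm2$. This is a nonzero element of $\pi_0MU^{\smsh|G|/4}\iso\Z_{(2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{IntroEven}]
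The cyclic case is Theorem~\ref{HHRthm}. Suppose that $G$ is not cyclic. By Proposition~\ref{ManyInvolutions}, we may assume that $C_2$ is the only subgroup of order two. Then $G$ is a generalized quaternion group \cite[Theorem~IV.4.3]{Brown}. So it contains a copy of $Q$, whose center $Z$ is $C_2$. By \eqref{doublecoset},
\[
\res^G_Q\MUG{G}\simeq N_Z^Q\bigl(\MUR^{\smsh[G:Q]}\bigr).
\]
Proposition~\ref{DetectUnderlying} now shows that $\pi^Q_{\rho_Q-1}\MUG{G}\neq0$.
\end{proof}

\subsection{The gap for generalized quaternion groups}

The splitting \eqref{Quillen} moves the class $\sigma$ into higher degrees, and from $Q$ to larger groups.

\begin{proof}[Proof of Theorem~\ref{IntroGap}]
Choose a copy of $Q$ in $G$. It has index $m$, and its center $Z$ is the center of $G$. Put $B=N_Z^G\BPR$. By \eqref{Quillen}, we have
\[
\MUG{G}\simeq B\smsh N_Z^GW.
\]

For each monomial $\mu\in\mathcal M$ of weight $km-1$, define $f_\mu\colon G/Z\to\mathcal M$ to have the value $\mu$ on $Q/Z$ and the value $1$ elsewhere. The stabilizer of $f_\mu$ is $Q$. This is clear if $\mu\neq1$, while if $\mu=1$ then $km=1$ and $G=Q$. Distinct monomials give distinct orbits, and $|f_\mu|=4(km-1)$. By \eqref{distributive}, the spectrum $\MUG{G}$ thus has as a retract a wedge of $d(km-1)$ copies of
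\[
T=G_+\smsh_Q\bigl(S^{(km-1)\rho_Q}\smsh\res^G_QB\bigr).
\]
The representation $k\rho_G$ restricts to $km\rho_Q$. The Wirthm\"uller isomorphism therefore gives
\[
\pi^G_{k\rho_G-1}T\iso\pi^Q_{\rho_Q-1}\bigl(\res^G_QB\bigr)
\]
and
\[
\pi^G_{k\rho_G-1}F(EG_+,T)\iso\pi^Q_{\rho_Q-1}F\bigl(EQ_+,\res^G_QB\bigr).
\]
By \eqref{doublecoset}, we have $\res^G_QB\simeq N_Z^Q(\BPR^{\smsh m})$. Both groups are thus nonzero by Proposition~\ref{DetectUnderlying}.
\end{proof}

\section{$Q_8$-slices}\label{sec:slices}

Throughout this section, $X$ denotes $\MUG{Q}$, and $\rho$ denotes $\rho_Q$.

\begin{prop}\label{ProperSubgroups}
The odd slices of $X$ restrict to contractible spectra on every proper subgroup of $Q$. Moreover, $\pi^H_{k\rho-1}X=0$ for every proper subgroup $H$ and every $k\in\Z$.
\end{prop}

\begin{proof}
Every proper subgroup lies in a cyclic subgroup $C_4\leq Q$. Two applications of \eqref{doublecoset} give
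\[
\res^Q_{C_4}X\simeq N_Z^{C_4}(\MUR\smsh\MUR)\simeq\res^{C_8}_{C_4}\MUG{C_8}.
\]
The representation $k\rho$ restricts to an even-dimensional multiple of $\rho_H$. Both claims now follow from Theorem~\ref{HHRthm} and the evenness of $\MUG{C_8}$.
\end{proof}

\begin{prop}\label{VectorSpace}
The group $\pi^Q_{k\rho-1}X$ is a finite-dimensional $\F$-vector space. It vanishes for $k\leq0$.
\end{prop}

\begin{proof}
This group is a module over $\pi_0^QX$. By Proposition~\ref{ProperSubgroups} and Frobenius reciprocity, transfers from proper subgroups act on it as zero. As $X$ is connective, the quotient of $\pi_0^QX$ by these transfers is
\[
\pi_0\Phi^QX\iso\pi_0MO\iso\F.
\]
So the group is an $\F$-vector space.

The Schubert cell structure on $\MUR$ has finitely many cells in each dimension. Its norm builds $X$ from cells $Q_+\smsh_HS^{j\rho_H}$ with $j\geq0$, again with finitely many in each dimension. The connectivity of these cells tends to infinity with their dimension. Hence $\pi^Q_{k\rho-1}X$ is finitely generated over $\Z_{(2)}$.

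Finally, for $k\leq0$ the spectrum $S^{k\rho-1}$ has a $Q$-CW structure with cells in negative dimensions only. It has no essential maps to the connective spectrum $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{IntroHopf}]
The image of $\sigma$ is nonzero in $X$ and in $F(EQ_+,X)$ by Proposition~\ref{DetectUnderlying}. It is nonzero in $\Phi^ZX$ by Proposition~\ref{DetectGeometric}. Its order in $\pi^Q_{\rho-1}X$ is two by Proposition~\ref{VectorSpace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{IntroSlices}]
Suppose first that $n$ is odd and $n\not\equiv-1\pmod8$. Every slice cell of dimension $n$ is then induced from a proper subgroup. By Proposition~\ref{ProperSubgroups}, the space of maps from any such cell to $P^n_nX$ is contractible. The same holds for slice cells of dimension greater than $n$, since $P^n_nX$ is slice $\leq n$. Thus $P^n_nX$ is slice $\leq n-1$. It is also slice $\geq n$, so it is contractible.

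Now let $n=8k-1$, and put $r_k=\dim_{\F}\pi^Q_{k\rho-1}X$. Propositions~\ref{ProperSubgroups} and~\ref{VectorSpace} show that
\[
\ul\pi_{k\rho-1}X\iso\ul g^{\,r_k},
\]
where $r_k$ is finite, and is zero for $k\leq0$. For $k\geq1$, the cofiber of the inclusion of fixed points $S^k\to S^{k\rho}$ is built from cells induced from proper subgroups. Its smash product with $H\ul g$ is therefore contractible. Together with \eqref{oddslice}, this gives
\[
P^{8k-1}_{8k-1}X\simeq\Sigma^{k\rho-1}H\ul g^{\,r_k}\simeq\Sigma^{k-1}H\ul g^{\,r_k}.
\]
The inequality $r_k\geq d(k-1)$ is the case $m=1$ of Theorem~\ref{IntroGap}.
\end{proof}

\end{document}
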